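\documentclass[12pt]{amsart}
\usepackage[vmargin=2.6cm,hmargin=2.2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[3]

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\dd}{\operatorname{d}\! }
\newcommand{\dt}{\dd t}
\newcommand{\ds}{\dd s}
\newcommand{\de}{\dd e}
\newcommand{\dw}{\dd W}
\newcommand{\dnu}{\dd\nu}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}

\title[Comparison for BSDEs with jumps and coupled Riccati equations]
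{Short proofs of comparison for multi-dimensional BSDEs with jumps
and of existence for coupled stochastic Riccati equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Shi and Xu proved two comparison theorems for systems of backward
stochastic differential equations with jumps, and used them to solve the
coupled Riccati equation of cone-constrained linear-quadratic control. We give
short proofs of these results. When the jumps are left uncompensated, both
comparison theorems follow from one application of It\^o's formula and
Gronwall's lemma, with no boundedness or global Lipschitz assumption. The same
estimate orders the post-jump values, so that the jump integrands of the
truncated Riccati equations converge by monotonicity. A three-index inequality
shows directly that the Brownian integrands form a Cauchy sequence. The
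standard and singular cases are handled together.
\end{abstract}

\subsection*{Keywords:} BSDEs with jumps, comparison theorem for systems,
stochastic Riccati equation, cone constraint, monotone stability.
\subsection*{Mathematics Subject Classification (2020):} 60H10. 60J76. 93E20.

\section{Introduction}

Backward stochastic differential equations (BSDEs) with Lipschitz generators
were solved by Pardoux and Peng \cite{PP}, and their counterparts with Poisson
jumps (BSDEJs) by Tang and Li \cite{TL}. Comparison for scalar BSDEJs needs a
one-sided condition on the jump argument; see Barles, Buckdahn and Pardoux
\cite{BBP}, Royer \cite{Royer}, and Quenez and Sulem \cite{QS}. For systems, Hu
and Peng \cite{HP} characterized comparison in the Brownian case through the
viability theory of Buckdahn, Quincampoix and R\u{a}\c{s}canu \cite{BQR}. Zhu
\cite{Zhu} extended this characterization to BSDEJs whose generators are
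Lipschitz and continuous in time.

Stochastic Riccati equations (SREs) are the BSDEs attached to linear-quadratic
(LQ) control problems with random coefficients. Their generators grow
quadratically in the Brownian integrand. The scalar equation was solved by
Kohlmann and Tang \cite{KT}. If the control is confined to a cone, one obtains
two equations, one for each sign of the state. Without jumps they decouple, and
Hu and Zhou \cite{HZ} solved them. A jump can reverse the sign of the state and
so couples the equations. Czichowsky and Schweizer \cite[Remark 4.8]{CS}
pointed out the difficulty of solving such a system by BSDE methods.

Hu, Shi and Xu \cite{HSX} overcame this difficulty in the Wiener--Poisson
setting. They proved a comparison theorem for bounded solutions, deduced a
second one for square integrable solutions of Lipschitz equations, and then
constructed a solution of the coupled SRE in a standard and a singular case.
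These are Theorems 2.1, 2.2, 3.1 and 3.2 of \cite{HSX}; we use the numbering of
its arXiv version. Their method has since been applied to regime switching by
Shi and Xu \cite{SX} and to zero-sum games by Tang, Li and Xiong \cite{TLX}.
Our purpose is to prove all four theorems more simply, under the same or weaker
hypotheses.

The first simplification comes from writing the equations with the
uncompensated Poisson measure and the post-jump value $Y_{t-}+\Phi_t(e)$. The
three conditions that \cite{HSX} imposes on the generators then reduce to one
linear bound on the drift. After summing over the components, the jump terms in
It\^o's formula absorb the coupling. This dispenses with the elementary
inequality \cite[Lemma 2.1]{HSX}, the sums over jump times, the iteration of
essential suprema over short intervals, and the truncation that leads from the
first comparison theorem to the second. The test function $|y^+|^2$ is the
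usual one, used in \cite{HP,Zhu} and, componentwise, in \cite{HSX}. The closest
earlier statement is \cite[Theorem 3.1]{Zhu}, whose criterion already involves
the post-jump values of all components. The uncompensated form is used in
\cite[Remark 3.2]{Zhu2} to interpret comparison for forward equations.

The second simplification concerns the SRE. We keep from \cite{HSX} the
truncation of the control and the deterministic barriers. Our comparison also
orders the post-jump values, so the jump integrands converge with no further
estimate. For the Brownian integrands, \cite[Appendix B]{HSX} follows
Kobylanski \cite{Ko}: a uniform energy bound yields a weak limit, which is shown
to be strong by lower semicontinuity in a weighted norm. Barrieu and El Karoui
\cite{BE} give another route, for continuous semimartingales, through
exponential submartingale inequalities. We use Kobylanski's exponential test
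function, but compare each pair of approximations with a third one. The
resulting inequality \eqref{three} gives the Cauchy property at once, with no
preliminary energy bound and no weak limit.

Besides standard stochastic calculus, we quote only the solvability of
Lipschitz BSDEJs. The verification theorem of \cite{HSX}, and its consequences
for uniqueness and mean-variance portfolio selection, are not revisited.

Section \ref{sec:comp} contains the comparison theorem, and Section
\ref{sec:sre} the existence theorem for the SRE. The Cauchy property is proved
in Appendix \ref{app}.

\section{Comparison for multi-dimensional BSDEJs}\label{sec:comp}

Fix $T>0$. On a complete probability space, let $W$ be an $n$-dimensional
Brownian motion and $N$ an independent Poisson random measure on
$\R_+\times\cE$, where $\cE$ is a Borel subset of a Euclidean space. The
compensator of $N$ is $\nu(\de)\dt$ with $\nu(\cE)<\infty$, and
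$\widetilde N=N-\nu(\de)\dt$. We use the augmented filtration of $(W,N)$. Put
$\cM=\{1,\dots,\ell\}$. Positive parts of vectors are taken componentwise,
$|\cdot|$ is the Euclidean norm, and $\|\cdot\|_\nu$ is the norm of $L^2(\nu)$.
Inequalities between c\`adl\`ag processes hold a.s.\ for all $t$. Those between
integrands hold $\dd\mathbb P\otimes\dt$-a.e.\ or
$\dd\mathbb P\otimes\dt\otimes\dnu$-a.e., and in them we need not distinguish
$Y_{t-}$ from $Y_t$. The constant $c$ may change from line to line.

Let $\cS$ be the space of triples $(Y,Z,\Phi)$, valued in
$\R\times\R^n\times\R$, such that $Y$ is adapted and c\`adl\`ag, $Z_t$ and
$\Phi_t(e)$ are predictable, and
\[
\E\Big[\sup_{t\le T}|Y_t|^2+\int_0^T\big(|Z_t|^2+\|\Phi_t\|_\nu^2\big)\dt\Big]<\infty .
\]
The \emph{post-jump value} of such a triple is
$\wh Y_t(e)=Y_{t-}+\Phi_t(e)$. We say that the triple has \emph{drift} $b$ if
$b$ is progressively measurable, $\int_0^T|b_t|\dt<\infty$ a.s., and
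\begin{equation}\label{drift}
\dd Y_t=-b_t\dt+Z_t^\top\dw_t+\int_\cE\Phi_t(e)\,N(\dt,\de).
\end{equation}
Note that $N$, not $\widetilde N$, appears here. The BSDEJ with data $(\xi,f)$ is
\begin{equation}\label{bsde}
Y_{i,t}=\xi_i+\int_t^Tf_i(s,Y_{s-},Z_{i,s},\Phi_s)\ds-\int_t^TZ_{i,s}^\top\dw_s
-\int_t^T\!\!\int_\cE\Phi_{i,s}(e)\,\widetilde N(\ds,\de),\quad i\in\cM .
\end{equation}
Thus its $i$-th component has drift $f_i+\int_\cE\Phi_i\dnu$.

We use two standard facts. First, \eqref{bsde} has a unique solution in
$\cS^\ell$ if $\xi$ is square integrable and measurable at time $T$, $f$ is
predictable and uniformly Lipschitz in $(y,z,\phi)$, with the norm
$\|\cdot\|_\nu$ for $\phi$, and $\E\int_0^T|f(t,0,0,0)|^2\dt<\infty$; see
\cite[Lemma 2.4]{TL} or \cite[Theorem 2.1]{BBP}.

Second, It\^o's formula holds for any $\psi\in C^1(\R)$ with a Lipschitz
derivative \cite[Chapter IV, Theorem 71]{Protter}. For a triple in $\cS$ with
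drift $b$, it gives
\begin{multline}\label{ito}
\E\psi(Y_t)+\E\int_t^T\Big[\tfrac12\psi''(Y_s)|Z_s|^2+\int_\cE\psi(\wh Y_s)\dnu\Big]\ds\\
=\E\psi(Y_T)+\E\int_t^T\big[\psi'(Y_s)b_s+\nu(\cE)\psi(Y_s)\big]\ds .
\end{multline}
Indeed, the Brownian integral is a martingale by the Burkholder--Davis--Gundy
inequality, and the jumps contribute the integral against $N$ of the integrable
function $\psi(\wh Y_s)-\psi(Y_{s-})$. The random variable
$\int_t^T\psi'(Y_s)b_s\ds$ is integrable because all the other terms are. If
$Y$ and $\wh Y$ are bounded, \eqref{ito} holds for every $\psi\in C^2(\R)$.

\subsection{A comparison theorem for square integrable processes}

\begin{theorem}\label{th:comp}
Let $(Y,Z,\Phi)$ and $(\ol Y,\ol Z,\ol\Phi)$ in $\cS^\ell$ solve \eqref{bsde}
with data $(\xi,f)$ and $(\ol\xi,\ol f)$, respectively. Write
$\delta Y=Y-\ol Y$, and likewise $\delta Z$, $\delta\Phi$, $\delta\wh Y$. Let
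$\Phi^{(i)}$ be $\Phi$ with its $i$-th component replaced by $\ol\Phi_i$.
Suppose that, for some $c>0$ and all $i\in\cM$,
\begin{enumerate}
\item $\xi_i\le\ol\xi_i$;
\item $\displaystyle f_i(t,Y,Z_i,\Phi)-f_i(t,Y,Z_i,\Phi^{(i)})
\le\int_\cE\big[c\,(\delta\Phi_i)^++|\delta\Phi_i|\big]\dnu$;
\item $f_i(t,Y,Z_i,\Phi^{(i)})-f_i(t,\ol Y,\ol Z_i,\ol\Phi)$ is at most
\[
c\Big(|\delta Y_i|+\sum_{j\ne i}(\delta Y_j)^++|\delta Z_i|
+\sum_{j\ne i}\int_\cE(\delta\wh Y_j)^+\dnu\Big);
\]
\item $f_i(t,\ol Y,\ol Z_i,\ol\Phi)\le\ol f_i(t,\ol Y,\ol Z_i,\ol\Phi)$.
\end{enumerate}
Then $\delta Y_i\le0$ and $\delta\wh Y_i\le0$ for all $i\in\cM$.
\end{theorem}

The theorem is a special case of the following maximum principle.

\begin{lemma}\label{lem:max}
For $i\in\cM$, let $(Y_i,Z_i,\Phi_i)\in\cS$ have drift $b_i$ and satisfy
$Y_{i,T}\le0$. Suppose that
\begin{equation}\label{onesided}
b_i\le c\big(|Y^+|+|Z_i|+\|\wh Y^+\|_\nu\big)\quad\text{on }\{Y_i>0\}.
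\end{equation}
Then $Y_i\le0$ and $\wh Y_i\le0$ for all $i\in\cM$.
\end{lemma}

\begin{proof}
By \eqref{onesided} and Young's inequality, for some constant $c'$,
\[
2Y_i^+b_i\le c'|Y^+|^2+\mathbf 1_{\{Y_i>0\}}|Z_i|^2+\frac1{2\ell}\|\wh Y^+\|_\nu^2 .
\]
Apply \eqref{ito} to $Y_i$ with $\psi(x)=(x^+)^2$, insert this bound, and sum
over $i$. The terms in $Z$ cancel, and we are left with
\[
\E|Y_t^+|^2+\frac12\,\E\int_t^T\|\wh Y_s^+\|_\nu^2\ds
\le\big(\ell c'+\nu(\cE)\big)\int_t^T\E|Y_s^+|^2\ds .
\]
Gronwall's lemma and right continuity give $Y^+=0$. The same inequality at
$t=0$ then gives $\wh Y^+=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comp}]
The drift of $\delta Y_i$ is
$b_i=f_i(t,Y,Z_i,\Phi)-\ol f_i(t,\ol Y,\ol Z_i,\ol\Phi)+\int_\cE\delta\Phi_i\dnu$.
Adding (2), (3), (4) and using $|x|+x=2x^+$, we get
\[
b_i\le(c+2)\int_\cE(\delta\Phi_i)^+\dnu
+c\Big(|\delta Y_i|+\sum_{j\ne i}(\delta Y_j)^++|\delta Z_i|
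+\sum_{j\ne i}\int_\cE(\delta\wh Y_j)^+\dnu\Big).
\]
On $\{\delta Y_i>0\}$ we have $|\delta Y_i|=(\delta Y_i)^+$ and
$(\delta\Phi_i)^+\le(\delta\wh Y_i)^+$. Since $\nu$ is finite, the
Cauchy--Schwarz inequality yields \eqref{onesided} for the differences, and
Lemma \ref{lem:max} applies.
\end{proof}

\begin{remark}
Theorem 2.1 of \cite{HSX} assumes (1)--(4) and that $Y$, $\ol Y$ are bounded.
Theorem 2.2 there assumes (1)--(4) and that $f$, $\ol f$ are Lipschitz and
square integrable at the origin. Both are therefore contained in Theorem
\ref{th:comp}. Conditions (2)--(4) are used only along the two given solutions.
\end{remark}

\section{The coupled SRE of cone-constrained LQ control with jumps}\label{sec:sre}

\subsection{The control problem and the assumptions}
Let $\Pi\subseteq\R^m$ be a nonempty closed cone, not necessarily convex. The
LQ problem is to minimize
$\E\big[\int_0^T(QX^2+2XS^\top u+u^\top Ru)\dt+GX_T^2\big]$ over $\Pi$-valued
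controls $u$, where the scalar state satisfies
\[
\dd X=(AX+B^\top u)\dt+(CX+Du)^\top\dw+\int_\cE(EX_{t-}+F^\top u)\,\widetilde N(\dt,\de).
\]
Only its coefficients will matter below.

\begin{assumption}\label{as:bdd}
The coefficients $A,Q\in\R$, $B,S\in\R^m$, $C\in\R^n$, $D\in\R^{n\times m}$,
$R=R^\top\in\R^{m\times m}$, $E(e)\in\R$ and $F(e)\in\R^m$ are bounded and
predictable, and
$\left(\begin{smallmatrix}R&S\\S^\top&Q\end{smallmatrix}\right)\ge0$. The random
variable $G\ge0$ is bounded and measurable at time $T$.
\end{assumption}

\begin{assumption}[Standard case]\label{as:std}
$R\ge\delta I_m$ for a constant $\delta>0$.
\end{assumption}

\begin{assumption}[Singular case]\label{as:sing}
$G\ge\delta$ and $D^\top D+\int_\cE FF^\top\dnu\ge\delta I_m$ for a constant
$\delta>0$.
\end{assumption}

\subsection{The SRE and its drift}
Put $\Pi_1=\Pi$, $\Pi_2=-\Pi$, $\eta_v=1+E+F^\top v$, and
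\begin{multline*}
H(v,P,P',\Lambda,\Gamma,\Gamma')=v^\top(R+PD^\top D)v
+2\big(P(B+D^\top C)+D^\top\Lambda+S\big)^\top v\\
+\int_\cE\Big[(P+\Gamma)\big((\eta_v^+)^2-1\big)-2P(\eta_v-1)+(P'+\Gamma')(\eta_v^-)^2\Big]\dnu .
\end{multline*}
For $i=1,2$ and $j=3-i$, the SRE reads
\begin{equation}\label{sre}
\begin{cases}
\dd P_i=-\Big[(2A+|C|^2)P_i+2C^\top\Lambda_i+Q
+\inf\limits_{v\in\Pi_i}H(v,P_i,P_j,\Lambda_i,\Gamma_i,\Gamma_j)\Big]\dt\\
\qquad\quad+\Lambda_i^\top\dw+\int_\cE\Gamma_i(e)\,\widetilde N(\dt,\de),\\[2pt]
P_{i,T}=G,\qquad P_i\ge0,\qquad \wh P_i=P_{i,t-}+\Gamma_i\ge0 .
\end{cases}
\end{equation}
This is the system of \cite[Section 3.2]{HSX}, with $v$ changed to $-v$ in the
second equation.\footnote{In the arXiv version, the last term of $H_2$ carries
a stray factor $\Gamma$, which is absent from the derivation in its Appendix A.}

\begin{definition}
A solution of \eqref{sre} consists of two triples
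$(P_i,\Lambda_i,\Gamma_i)\in\cS$ that satisfy \eqref{sre} and have $P_i$ and
$\Gamma_i$ bounded. It is uniformly positive if $P_1$ and $P_2$ are bounded
below by a positive constant.
\end{definition}

For $x=(p,\lambda,q,q')\in\R\times\R^n\times L^2(\nu)\times L^2(\nu)$, define
\begin{equation}\label{h}
h(v;x)=L(v)+a(v)p+2(C+Dv)^\top\lambda+\int_\cE\big[(\eta_v^+)^2q+(\eta_v^-)^2q'\big]\dnu,
\end{equation}
where
\[
L(v)=Q+2S^\top v+v^\top Rv\ge0,\qquad
a(v)=2(A+B^\top v)+|C+Dv|^2-\int_\cE(2\eta_v-1)\dnu .
\]
For $k\in\{1,2,\dots,\infty\}$, let
\[
h_i^k(x)=\inf\{h(v;x):v\in\Pi_i,\ |v|\le k\}.
\]
The infimum may be taken over a countable dense subset, so $h_i^k$ is
predictable. Adding $\int_\cE\Gamma_i\dnu$ to the bracket in \eqref{sre} shows
that the differential equation there says exactly that
\[
P_i\text{ has drift }h_i^\infty(x_i),\qquad\text{where }
x_i=(P_{i,t-},\Lambda_i,\wh P_i,\wh P_j).
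\]

\subsection{Existence of a solution to \eqref{sre}}

\begin{theorem}[Existence in both cases]\label{th:sre}
Under Assumptions \ref{as:bdd} and \ref{as:std}, the SRE \eqref{sre} has a
nonnegative solution. Under Assumptions \ref{as:bdd} and \ref{as:sing}, it has
a uniformly positive solution.
\end{theorem}

The passage to the limit rests on the next lemma, proved in Appendix \ref{app}.

\begin{lemma}\label{lem:cauchy}
Let $(Y^k,Z^k,\Phi^k)\in\cS$, $k\ge1$, have drifts $b^k$ and a common terminal
value. Suppose that, for constants $M$ and $c>0$ independent of $k$,
\[
0\le Y^{k+1}\le Y^k\le M,\qquad 0\le\wh Y^k\le M,\qquad |b^k|\le c(1+|Z^k|^2).
\]
Then $(Z^k)$ is a Cauchy sequence in $L^2(\dd\mathbb P\otimes\dt)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:sre}]
\emph{Step 1: truncation.} Let $k<\infty$. In \eqref{h} the coefficients are
bounded for $|v|\le k$, and those of $q$ and $q'$ are nonnegative. Hence
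\begin{equation}\label{lip}
h_i^k(x)-h_i^k(\ol x)\le c_k\big(|p-\ol p|+|\lambda-\ol\lambda|
+\|(q-\ol q)^+\|_\nu+\|(q'-\ol q')^+\|_\nu\big).
\end{equation}
In particular $h_i^k$ is Lipschitz, and $h_i^k(0)$ is bounded. So there are
$(P_i^k,\Lambda_i^k,\Gamma_i^k)\in\cS$, $i=1,2$, with terminal value $G$ and
drifts $h_i^k(x_i^k)$, where
$x_i^k=(P^k_{i,t-},\Lambda^k_i,\wh P^k_i,\wh P^k_j)$.

Call a pair of triples in $\cS$ a \emph{$k$-subsolution} if $P_{i,T}\le G$ and
the drift of $P_i$ is at most $h_i^k(x_i)$ for $i=1,2$. Define a
\emph{$k$-supersolution} by the reverse inequalities. By \eqref{lip}, Lemma
\ref{lem:max} applies to their difference. Thus a $k$-subsolution lies below a
$k$-supersolution, and the same is true of their post-jump values.

\smallskip
\emph{Step 2: barriers.} For a real number $p$, we have
$h(v;p,0,p,p)=L(v)+\alpha(v)p$ with
\[
\alpha(v)=2(A+B^\top v)+|C+Dv|^2+\int_\cE(E+F^\top v)^2\dnu .
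\]
Set $\ep=0$ in the standard case and $\ep=\delta$ in the singular case. Choose
a constant $K>0$ with $Q,G,\alpha(0)\le K$. In the singular case
$\alpha(v)\ge\delta|v|^2-c(1+|v|)$, so we may also require $\alpha(v)\ge-K$ for
all $v$. The functions
\[
\ul p_t=\ep e^{-K(T-t)},\qquad \ol p_t=(K+1)e^{K(T-t)}-1
\]
satisfy $\ul p_T\le G\le\ol p_T$, and their drifts satisfy
\[
-K\ul p\le h(v;\ul p,0,\ul p,\ul p)\ \text{ for all }v,\qquad
K(1+\ol p)\ge h(0;\ol p,0,\ol p,\ol p).
\]
Therefore $(\ul p,\ul p)$ is a $k$-subsolution and $(\ol p,\ol p)$ is a
$k$-supersolution, with zero integrands. Also $P^{k+1}$ is a $k$-subsolution,
because $h_i^{k+1}\le h_i^k$. With $\mu=\ul p_0$ and $M=\ol p_0$, Step 1 gives
\begin{equation}\label{mono}
\mu\le P_i^{k+1}\le P_i^k\le M,\qquad \mu\le\wh P_i^{k+1}\le\wh P_i^k\le M .
\end{equation}

\emph{Step 3: coercivity.} In either case there is a constant $\delta'>0$ with
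$R+\mu(D^\top D+\int_\cE FF^\top\dnu)\ge\delta'I_m$. Let $x$ be such that
$p,q,q'$ take values in $[\mu,M]$. The integral in \eqref{h} is then at least
$\mu\int_\cE\eta_v^2\dnu$, and so
\[
h(v;x)\ge\delta'|v|^2-c(1+|\lambda|)(1+|v|),\qquad h(0;x)\le c(1+|\lambda|).
\]
In particular $h(v;x)>h(0;x)$ when $|v|>c_0(1+|\lambda|)$, for a suitable
constant $c_0$. It follows that, for such $x$,
\begin{equation}\label{growth}
|h_i^k(x)|\le c(1+|\lambda|^2)\ \text{ for all }k,\qquad
h_i^k(x)=h_i^\infty(x)\ \text{ if }k\ge c_0(1+|\lambda|).
\end{equation}

\emph{Step 4: the limit.} By \eqref{mono}, $P_i^k$ decreases to a limit $P_i$,
and $\Gamma_i^k=\wh P_i^k-P^k_{i,t-}$ converges boundedly a.e.\ to a
predictable $\Gamma_i$. By \eqref{mono}, \eqref{growth} and Lemma
\ref{lem:cauchy}, $\Lambda_i^k$ converges in $L^2$ to some $\Lambda_i$. Pass to
a subsequence along which $\sum_k\|\Lambda_i^k-\Lambda_i\|_{L^2}<\infty$ for
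$i=1,2$. Then $\sup_k|\Lambda_i^k|\in L^2$, and for a.e.\ $(\omega,t)$,
\[
x_i^k\longrightarrow x_i=(P_i,\Lambda_i,P_i+\Gamma_i,P_j+\Gamma_j)
\quad\text{in }\R\times\R^n\times L^2(\nu)\times L^2(\nu).
\]
At such a point, fix an integer $r\ge c_0(1+\sup_k|\Lambda_i^k|)$. For
$k\ge r$, \eqref{growth} and \eqref{lip} give
\[
h_i^k(x_i^k)=h_i^r(x_i^k)\longrightarrow h_i^r(x_i)=h_i^\infty(x_i).
\]
By the first bound in \eqref{growth} and dominated convergence,
$h_i^k(x_i^k)\to h_i^\infty(x_i)$ in $L^1(\dd\mathbb P\otimes\dt)$ as well.
Consequently each of the three integrals in
\[
P^k_{i,t}=G+\int_t^Th_i^k(x_i^k)\ds-\int_t^T(\Lambda_i^k)^\top\dw
-\int_t^T\!\!\int_\cE\Gamma_i^k\,N(\ds,\de)
\]
converges uniformly in $t$, in probability. For the second we use Doob's
inequality, and for the third the compensation formula. Hence $P_i$ is
c\`adl\`ag, with terminal value $G$ and drift $h_i^\infty(x_i)$. Finally,
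\eqref{mono} gives $\mu\le P_i,\wh P_i\le M$, so that $|\Gamma_i|\le M$. Here
$\mu=0$ in the standard case and $\mu=\delta e^{-KT}>0$ in the singular case.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:cauchy}}\label{app}

Put $Y=\inf_kY^k$, $c_1=2c+M\nu(\cE)$ and $\kappa=30c_1$. For $j\le k\le l$,
define the finite quantities
\[
I_{kl}=\E\int_0^Te^{\kappa(Y^k-Y^l)}|Z^k-Z^l|^2\dt,\qquad
\rho_{jk}=\E\int_0^T\big(e^{\kappa(Y^k-Y)}-1\big)\big(1+|Z^j|^2\big)\dt .
\]
For each fixed $j$, dominated convergence gives $\rho_{jk}\to0$ as $k\to\infty$.

Apply \eqref{ito} at $t=0$ to $U=Y^k-Y^l$, with
$\psi(x)=(e^{\kappa x}-1-\kappa x)/\kappa$. We have $\psi\ge0$ on $\R$ and
$\psi(U_T)=0$. Since $0\le U\le M$, convexity gives
$0\le\psi(U)\le M\psi'(U)$. Discarding the nonnegative terms $\psi(U_0)$ and
$\psi(\wh U)$, we obtain
\[
\frac\kappa2\,I_{kl}\le c_1\,\E\int_0^T\big(e^{\kappa U}-1\big)\big(1+|Z^k|^2+|Z^l|^2\big)\dt .
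\]
Now bring in the third index through
\[
1+|Z^k|^2+|Z^l|^2\le5\big[\,|Z^k-Z^l|^2+|Z^j-Z^l|^2+(1+|Z^j|^2)\big].
\]
By monotonicity, $U\le Y^j-Y^l$ and $U\le Y^k-Y$. The three terms in the
bracket therefore contribute at most $I_{kl}$, $I_{jl}$ and $\rho_{jk}$,
respectively. As $\kappa/2=15c_1$, this gives
$3I_{kl}\le I_{kl}+I_{jl}+\rho_{jk}$, that is,
\begin{equation}\label{three}
2I_{kl}\le I_{jl}+\rho_{jk},\qquad j\le k\le l .
\end{equation}
Taking $k=j$ shows that $d_j:=\sup_{l\ge j}I_{jl}\le\rho_{jj}<\infty$. Taking
the supremum over $l\ge k$ in \eqref{three} gives $2d_k\le d_j+\rho_{jk}$. So
$d:=\limsup_kd_k$ satisfies $2d\le d_j$ for every $j$. Hence $d$ is finite and
$2d\le d$, which forces $d=0$. Since
$\E\int_0^T|Z^k-Z^l|^2\dt\le I_{kl}\le d_k$ for $l\ge k$, the sequence $(Z^k)$
is Cauchy. \qed

\end{document}
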